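\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Globally linked pairs beyond the plane:\\ counterexamples and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a graph are globally linked in $\R^d$ if the edge lengths of each generic $d$-dimensional realization determine their distance. Jord\'an and Tanigawa proved that in the plane this property is equivalent to its complex version, to being stress-linked, and to a connectivity condition on the rigidity matroid.

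We show that their theorem holds in no higher dimension. For every $d\geq 3$ there is a minimally rigid graph with a non-adjacent pair which is globally linked in $\C^d$. This disproves a conjecture of Garamv\"olgyi and a conjecture of Garamv\"olgyi and Jord\'an. For every $d\geq 4$ we prove a universality theorem. It shows that global linkedness in $\R^d$ and in $\C^d$ are different, and that deciding global linkedness in $\R^d$ is hard for the universal theory of the reals. In particular there is no good characterization in these dimensions unless $\mathrm{NP}=\mathrm{coNP}$. We also give a description of real global linkedness in terms of complex frameworks that is valid for all $d$.
\end{abstract}

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and equip $\F^d$ with the bilinear form $\ip{y}{z}=\sum_i y_iz_i$. A \emph{realization} of a graph $G=(V,E)$ in $\F^d$ is a map $p:V\to\F^d$, and $(G,p)$ is then a \emph{framework}. For $x,y\in V$ put
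\[
\ell_{xy}(p)=\ip{p(x)-p(y)}{p(x)-p(y)}.
\]
Realizations $p$ and $q$ are \emph{equivalent} if $\ell_e(p)=\ell_e(q)$ for all $e\in E$. We call $p$ \emph{generic} if its coordinates are algebraically independent over $\Q$. A pair $\{u,v\}$ is \emph{globally linked in $G$ in $\F^d$} if $\ell_{uv}(p)=\ell_{uv}(q)$ whenever $p$ and $q$ are equivalent realizations in $\F^d$ and $p$ is generic. The real notion is due to Jackson, Jord\'an and Szabadka \cite{JJS}, and the complex one to Jackson and Owen \cite{JO}.

A graph is \emph{globally rigid} if all its vertex pairs are globally linked. Global rigidity is well understood algebraically in every dimension. It is characterized by equilibrium stresses and can be tested in randomized polynomial time \cite{Con,GHT}, and it is the same over $\R$ and $\C$ \cite{GT}. With the aim of extending this theory to single pairs, Garamv\"olgyi \cite{G} introduced \emph{$d$-stress-linked} pairs, whose definition we recall in Section \ref{sec:pre}.

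Consider the following four properties. Here $\cR_d$ is the $d$-dimensional rigidity matroid, and $\kappa_H(u,v)$ is the largest number of internally disjoint $u$-$v$ paths in $H$.

\begin{itemize}
\item[(a)] $\{u,v\}$ is globally linked in $G$ in $\R^d$.
\item[(b)] $\{u,v\}$ is globally linked in $G$ in $\C^d$.
\item[(c)] $\{u,v\}$ is $d$-stress-linked in $G$.
\item[(d)] $uv\in E$, or some $\cR_d$-connected subgraph $H$ of $G$ contains $u$ and $v$ and has $\kappa_H(u,v)\geq d+1$.
\end{itemize}

Building on \cite{G,JJS,JO}, Jord\'an and Tanigawa recently settled the planar case.

\begin{theorem}\cite[Theorem 1.3]{JT}\label{thm:JT}
If $d=2$, then (a), (b), (c) and (d) are equivalent.
\end{theorem}

In every dimension (c) implies (b) by \cite[Theorem 4.2]{G}, and (b) clearly implies (a). For $d\geq 3$ it is known that (d) does not imply (a), see \cite{Con91,JKT}. The remaining parts of Theorem \ref{thm:JT} were expected to survive. Garamv\"olgyi conjectured that (a), (b) and (c) are equivalent for all $d$ \cite[Conjecture 6.1]{G}, and Garamv\"olgyi and Jord\'an conjectured that (a) implies (d) for all $d$ \cite[Conjecture 5.2]{GJ}. Both conjectures were confirmed for body-bar graphs in \cite{JT}.

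Our first result shows that both fail in every dimension above two.

\begin{theorem}\label{thm:bip}
Let $d\geq 3$, let $uv$ be an edge of $K_{d+2,d+2}$, and let $G=K_{d+2,d+2}-uv$. Then $G$ is $\cR_d$-independent and $\{u,v\}$ is globally linked in $G$ in $\C^d$. The pair satisfies (a) and (b), but neither (c) nor (d).
\end{theorem}

This leaves two possibilities open: that (a) and (b) always agree, and that some other efficiently testable condition characterizes (a). Our main result deals with both when $d\geq 4$. A \emph{formula} is an expression built from variables and the constants $1$ and $-1$ by additions and multiplications.

\begin{theorem}\label{thm:main}
Fix $d\geq 4$. Given a formula for a non-zero integer polynomial $h$ in $n$ variables, one can construct in polynomial time a graph $G$ and vertices $u,v$ such that\\
(i) $\{u,v\}$ is not globally linked in $G$ in $\C^d$, and\\
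(ii) $\{u,v\}$ is globally linked in $G$ in $\R^d$ if and only if $h\geq 0$ on $\R^n$.
\end{theorem}

Recall that $\forall\R$ is the class of problems which reduce in polynomial time to deciding universal sentences over the reals. It contains coNP.

\begin{corollary}\label{cor:main}
For each fixed $d\geq 4$, property (a) does not imply (b), and deciding (a) is $\forall\R$-hard.
\end{corollary}

So for $d\geq4$ the properties (a), (b) and (c) are pairwise different. Hardness results were known for global rigidity of a \emph{given} framework \cite{Abel,Saxe}, where special edge lengths can be used to encode an instance. In Corollary \ref{cor:main} the input is only a graph, and the frameworks are generic.

Our last result replaces the equivalence of (a) and (b) by one that is true in all dimensions.

\begin{theorem}\label{thm:real}
Let $d\geq 1$. A pair $\{u,v\}$ is globally linked in $G=(V,E)$ in $\R^d$ if and only if $\ell_{uv}(q)$ is real for every generic realization $q$ in $\C^d$ such that $\ell_e(q)$ is real for all $e\in E$.
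\end{theorem}

We do not settle whether (a) implies (b) when $d=3$, nor the complexity of (a) in that dimension.

The proofs use several classical ideas. The infinitesimal theory of complete bipartite frameworks is due to Bolker and Roth \cite{BR} and Whiteley \cite{W}, and Connelly \cite{Con91} was the first to use these graphs as counterexamples in global rigidity. For the connection with low-rank matrix completion see \cite{SC}. We simulate arithmetic in the spirit of von Staudt and Mn\"ev \cite{Mnev}. The gap between $\R$ and $\C$ comes from the quadratic case of the Maxwell--Sylvester theorem on multipoles (see \cite{Den}). Theorem \ref{thm:real} is proved by the averaging technique, variants of which were used in \cite{CW,GT} to transfer global rigidity between geometries. The main new tool is a family of graphs which impose exact linear equations, with reusable coefficients, on the changes of squared distances in a generic framework.

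Section \ref{sec:pre} fixes notation and recalls the motions of bipartite frameworks. Theorem \ref{thm:bip} is proved in Section \ref{sec:bip}. Sections \ref{sec:link} and \ref{sec:arith} construct the graphs that impose linear equations, and Section \ref{sec:main} uses them to prove Theorem \ref{thm:main}. Section \ref{sec:real} contains the proof of Theorem \ref{thm:real}. In Section \ref{sec:con} we deduce Corollary \ref{cor:main} and discuss dimension three.

\section{Preliminaries}\label{sec:pre}

Fix a framework $(G,p)$ in $\F^d$. For a function $f$ on $\F^d$ and a vertex $w$ we abbreviate $f(p(w))$ to $f(w)$. If $q$ is a second realization, the \emph{change} of a pair $xy$ is
\[
\delta_{xy}=\ell_{xy}(q)-\ell_{xy}(p).
\]
A \emph{velocity field} on $S\subseteq V$ is a map $\dot p:S\to\F^d$. Its \emph{strain} on a pair $xy$ is
\[
s_{xy}=\ip{p(x)-p(y)}{\dot p(x)-\dot p(y)}.
\]
For ordered vertex sets $X,Y$ we write $\delta_{XY}$ and $s_{XY}$ for the corresponding matrices.

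The \emph{rigidity matrix} $R(G,p)$ represents the linear map which sends a velocity field on $V$ to its strains on the edges. The elements of its kernel are the \emph{infinitesimal motions}, and those of its left kernel are the \emph{stresses} of $(G,p)$. For generic $p$ its row matroid is $\cR_d(G)$. We call $G$ \emph{$\cR_d$-independent} or \emph{$\cR_d$-connected} if this matroid is free or connected, respectively.

Following \cite{G}, a non-adjacent pair $\{u,v\}$ is \emph{$d$-stress-linked} if the following two conditions hold for generic $p$. First, some stress of $(G+uv,p)$ is non-zero on $uv$. Second, if every stress of $(G,p)$ is a stress of $(G,q)$, then every stress of $(G+uv,p)$ is a stress of $(G+uv,q)$. Adjacent pairs are $d$-stress-linked by convention.

A \emph{quadric} is a polynomial of degree at most two on $\F^d$. The quadrics form a space of dimension $\binom{d+2}{2}$. We call a finite set of points \emph{$2$-independent} if a quadric can take arbitrary prescribed values on it. We shall use four elementary facts.

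\begin{itemize}
\item[(F1)] If $p(S)\subset\R^d$ is affinely independent, then a velocity field on $S$ with all strains zero extends to a \emph{trivial motion}, that is, a velocity field on $V$ with zero strain on all pairs.
\item[(F2)] If $x\notin S$ and $p(S+x)$ is affinely independent, then for any velocities on $S$ we can choose $\dot p(x)$ so that the strains $s_{xj}$, $j\in S$, take prescribed values.
\item[(F3)] The vertices and edge midpoints of a simplex form a $2$-independent set.
\item[(F4)] A $2$-independent set with fewer than $\binom{d+2}{2}$ points remains $2$-independent when we add a point whose coordinates are algebraically independent over the field generated by the previous ones.
\end{itemize}

The next lemma is a form of Whiteley's description \cite{W} of the motions of bipartite frameworks.

\begin{lemma}\label{lem:quad}
Let $A,B$ be disjoint vertex sets, and put $\varepsilon_w=1$ for $w\in A$ and $\varepsilon_w=-1$ for $w\in B$. Let $f$ be a quadric and let $\psi_w$, $w\in A\cup B$, be affine functions with $\psi_w(w)=2\varepsilon_wf(w)$. Define $\dot p(w)=\varepsilon_w\nabla f(w)-\nabla\psi_w$. Then
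\[
s_{ab}=\psi_a(b)+\psi_b(a)\qquad(a\in A,\ b\in B).
\]
If $w,w'$ lie in the same class and $z$ is the midpoint of $p(w)$ and $p(w')$, then
\[
s_{ww'}=4\varepsilon_w\big(f(w)+f(w')-2f(z)\big)-\ip{p(w)-p(w')}{\nabla\psi_w-\nabla\psi_{w'}}.
\]
\end{lemma}

\begin{proof}
Every quadric satisfies
\begin{align*}
\ip{y-y'}{\nabla f(y)+\nabla f(y')}&=2f(y)-2f(y'),\\
\ip{y-y'}{\nabla f(y)-\nabla f(y')}&=4\big(f(y)+f(y')-2f(\tfrac{y+y'}{2})\big).
\end{align*}
The first identity gives
\[
s_{ab}=2f(a)-2f(b)-\psi_a(a)+\psi_a(b)+\psi_b(a)-\psi_b(b)=\psi_a(b)+\psi_b(a).
\]
The second gives the formula for $s_{ww'}$.
\end{proof}

An \emph{affine dependency} of $p(B)$ is a vector $\mu\in\F^B$ with $\sum\mu_b=0$ and $\sum\mu_bp(b)=0$. A vector in $\F^B$ is the list of values of an affine function on $p(B)$ exactly when it is orthogonal to all affine dependencies.

\begin{lemma}\cite{BR}\label{lem:BR}
Suppose that the points $p(w)$, $w\in A\cup B$, are distinct and $2$-independent, and that $p(A)$ and $p(B)$ both affinely span $\F^d$. Then the stresses of $(K_{A,B},p)$ are spanned by the vectors $(\lambda_a\mu_b)$, where $\lambda$ and $\mu$ are affine dependencies of $p(A)$ and $p(B)$. Hence $R(K_{A,B},p)$ has rank $|A||B|-(|A|-d-1)(|B|-d-1)$.
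\end{lemma}

\begin{proof}
These vectors are clearly stresses. By $2$-independence, Lemma \ref{lem:quad} applies to any choice of the $\psi_w$. The matrices $(\psi_a(b)+\psi_b(a))$ form the annihilator of the vectors $(\lambda_a\mu_b)$, so there are no further stresses.
\end{proof}

\section{Complete bipartite graphs}\label{sec:bip}

For vertex sets $A,B$ and fixed $a_0\in A$, $b_0\in B$, let $\Gamma(q)$ be the matrix with rows indexed by $A-a_0$, columns indexed by $B-b_0$, and entries
\begin{equation}\label{eq:gamma}
\Gamma_{ab}(q)=-2\ip{q(a)-q(a_0)}{q(b)-q(b_0)}=(\ell_{ab}-\ell_{ab_0}-\ell_{a_0b}+\ell_{a_0b_0})(q).
\end{equation}
The following lemma is the source of all our linear equations.

\begin{lemma}\label{lem:rel}
Let $A,B$ be sets of at least $d+1$ vertices of a graph, not necessarily disjoint, such that any $a\in A$ and $b\in B$ are equal or adjacent. Let $p$ and $q$ be equivalent realizations in $\C^d$ with $p$ generic, and let $\mu$ be an affine dependency of $p(B)$. Then $\sum_{b\in B}\mu_b\delta_{xb}=0$ for every vertex $x$.
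\end{lemma}

\begin{proof}
By (\ref{eq:gamma}) we have $\Gamma(q)=\Gamma(p)$. This matrix has rank $d$, so $q(A)$ affinely spans $\C^d$. Since $\sum\mu_b=0$, the function
\[
F_q(z)=\sum_{b\in B}\mu_b\ip{z-q(b)}{z-q(b)}
\]
is affine. The analogous function $F_p$ is a constant $\gamma$, because also $\sum\mu_bp(b)=0$. For $a\in A$ we have $F_q(q(a))=F_p(p(a))=\gamma$. Hence $F_q$ is identically $\gamma$, and $\sum_b\mu_b\delta_{xb}=F_q(q(x))-F_p(p(x))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Let $A\ni u$ and $B\ni v$ be the colour classes and let $p$ be generic. The affine dependencies $\lambda$ of $p(A)$ and $\mu$ of $p(B)$ are unique up to scale and have no zero entry. For any equivalent $q$, Lemma \ref{lem:rel} applied to $A-u$, $B$ and $x=u$ gives $\mu_v\delta_{uv}=0$. This proves (b), and hence (a).

As $d\geq 3$, we have $2d+4\leq\binom{d+2}{2}$. By (F4) and Lemma \ref{lem:BR}, the only stress of $(G+uv,p)$ up to scale is $(\lambda_a\mu_b)$. It is non-zero on $uv$, so $G$ is $\cR_d$-independent. An $\cR_d$-connected subgraph of $G$ therefore has at most one edge, and (d) fails.

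Since $(G,p)$ has only the zero stress, every $q$ admits all stresses of $(G,p)$. But $(\lambda_a\mu_b)$ is a stress of $(G+uv,q)$ only if $\sum\mu_bq(b)=0$, and this is false for most $q$. Thus (c) fails.
\end{proof}

For $d=3$ the graph $G$ has $10$ vertices and $24$ edges, so it is minimally rigid. For larger $d$, extend $E(G)$ to a base of the rigidity matroid of the complete graph on $V(G)$. The base cannot contain $uv$, and it gives a minimally rigid example.

\section{Linkers}\label{sec:link}

Throughout Sections \ref{sec:link}--\ref{sec:main} we assume $d\geq 4$.

Let $H$ be a graph with a set $T$ of vertices called \emph{terminals}. Suppose that to each generic real realization $p$ of $H$ we have assigned a system of homogeneous linear equations with real coefficients, whose unknowns are indexed by pairs of terminals. We say that $H$ \emph{enforces} the system if the following hold for every such $p$.

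\begin{itemize}
\item[(E1)] For every equivalent realization $q$ in $\C^d$, the changes satisfy the system.
\item[(E2)] Every real velocity field on $T$ whose strains satisfy the system extends to an infinitesimal motion of $(H,p)$.
\end{itemize}

Informally, (E2) says that $H$ imposes no other constraint on its terminals. We always write the system in terms of the changes.

To \emph{attach} $H$ to given vertices is to add a copy of $H$ in which these vertices are the terminals and all other vertices are new. If several graphs are attached, then the changes satisfy all their systems. Conversely, a velocity field on all the terminals whose strains satisfy all the systems extends over each attached graph separately. We use these two remarks without further mention.

For disjoint sets $X$ and $J$, an \emph{$(X,J)$-linker} is a graph with terminals $X\cup J$ which enforces a system
\begin{equation}\label{eq:link}
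\sum_{j\in J}\mu_j\delta_{xj}=0\qquad(x\in X),
\end{equation}
where the coefficients $\mu_j$ are non-zero and do not depend on $x$. Its \emph{type} is $(|X|,|J|)$. We shall construct linkers of types $(2,2)$, $(3,2)$ and $(3,3)$.

We begin with an approximation. Add a set $Z$ of $d+2-|J|$ new vertices and a set $A$ of $d+1$ new vertices. Put $B=J\cup Z$, and let $H_0(X,J)$ be the union of $K_{A,B}$ and $K_{X,Z}$. For generic $p$, let $\mu$ be the affine dependency of $p(B)$.

\begin{lemma}\label{lem:base}
Let $(|X|,|J|)$ be $(2,2)$, $(3,2)$ or $(3,3)$. Then $H_0(X,J)$ satisfies (E1) for (\ref{eq:link}). Every real solution $s_{XJ}$ of (\ref{eq:link}) is the strain matrix of an infinitesimal motion of $H_0(X,J)$. If $|J|=2$, we can prescribe the strain on the pair $J$ as well. If $|X|=|J|=2$, we can prescribe the strains on both pairs $J$ and $X$.
\end{lemma}

\begin{proof}
Property (E1) follows from Lemma \ref{lem:rel}, since $\delta_{xz}=0$ for $x\in X$ and $z\in Z$.

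Given $s_{XJ}$, equation (\ref{eq:link}) provides for each $x\in X$ an affine function $\psi_x$ with $\psi_x(j)=s_{xj}$ on $J$ and $\psi_x=0$ on $Z$. Put $\psi_w=0$ for $w\in A\cup B$. We apply Lemma \ref{lem:quad} to the classes $A\cup X$ and $B$. It yields the required motion, provided that we find a quadric with prescribed values at the $2d+3+|X|$ vertices. Each additional strain can be adjusted by prescribing the value at one midpoint.

In all three cases this involves at most $2d+7\leq\binom{d+2}{2}$ points. When midpoints occur, $p(X\cup J)$ is the vertex set of a simplex. The points are therefore $2$-independent by (F3) and (F4).
\end{proof}

Once a linker of type $(|S|,2)$ is available, we can \emph{couple $y$ to $y'$ over $S$} by attaching an $(S,\{y,y'\})$-linker. This enforces
\[
\delta_{y'j}=g\,\delta_{yj}\qquad(j\in S)
\]
for some real $g\neq 0$, called the \emph{gain}.

\begin{lemma}\label{lem:couple}
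There exist linkers of types $(2,2)$ and $(3,2)$.
\end{lemma}

\begin{proof}
For type $(2,2)$ take $H_0(X,J)$. Suppose that a velocity field on the four terminals has strains satisfying (\ref{eq:link}). Lemma \ref{lem:base} gives an infinitesimal motion with the same six strains on the terminals. By (F1) we can add a trivial motion to make the two fields agree.

For type $(3,2)$ let $X=\{x_1,x_2,x_3\}$. Take $H_0(X^0,J)$ with new vertices $X^0=\{x^0_1,x^0_2,x^0_3\}$, and couple $x_i^0$ to $x_i$ over $J$, with gain $g_i$ say. Then (E1) is clear. For (E2), use Lemma \ref{lem:base} to find a motion of $H_0(X^0,J)$ with $s_{x_i^0j}=s_{x_ij}/g_i$ and with the given strain on the pair $J$. After adding a trivial motion it has the given velocities on $J$. It then extends over the three couplings.
\end{proof}

Next we transport three changes from one place to another. Let $x,x'$ and the members of $J=(j_1,j_2,j_3)$ and $J'=(j'_1,j'_2,j'_3)$ be eight distinct vertices. Put
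\[
S_i=\{j'_1,\dots,j'_i,j_{i+1},\dots,j_3\}\qquad(0\leq i\leq 3).
\]
The \emph{ladder} from $(x,J)$ to $(x',J')$ is obtained as follows. Add new vertices $w_1,w_2,w_3$, called its \emph{rungs}, and put $w_0=x$ and $w_4=x'$. For $0\leq i\leq 3$ couple $w_i$ to $w_{i+1}$ over $S_i$. Let $g_i$ be the gain of this coupling, and let $g=g_0g_1g_2g_3$.

\begin{lemma}\label{lem:ladder}
Let $p$ be a generic real realization of the ladder and let $\lambda_1,\lambda_2,\lambda_3\in\R$.\\
(i) If an equivalent realization satisfies $\delta_{w_kj'_k}=\lambda_k\delta_{w_kj_k}$ for $k=1,2,3$, then $\delta_{x'j'_k}=g\lambda_k\delta_{xj_k}$ for $k=1,2,3$.\\
(ii) Every velocity field on the eight given vertices with $s_{x'j'_k}=g\lambda_ks_{xj_k}$ for $k=1,2,3$ extends to an infinitesimal motion with $s_{w_kj'_k}=\lambda_ks_{w_kj_k}$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
We have $j_k\in S_i$ for $i<k$ and $j'_k\in S_i$ for $i\geq k$. So in (i) the couplings give
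\[
\delta_{w_ij_k}=g_0\cdots g_{i-1}\,\delta_{xj_k}\quad(i\leq k),\qquad
\delta_{w_ij'_k}=g_0\cdots g_{i-1}\,\lambda_k\delta_{xj_k}\quad(i\geq k).
\]
The case $i=4$ is the assertion. For (ii), prescribe the strains at the rungs by the same formulas. The rung $w_i$ receives four prescribed strains, towards $S_{i-1}\cup S_i$, so (F2) applies. The equations of all four couplings are then satisfied.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $X,J,X',J'$ be disjoint ordered triples. There is a graph with these twelve terminals which enforces $\delta_{X'J'}=D\,\delta_{XJ}D'$, where $D$ and $D'$ are invertible diagonal matrices.
\end{lemma}

\begin{proof}
For $i=1,2,3$ take a ladder from $(x_i,J)$ to $(x'_i,J')$. For $k=1,2,3$ couple $j_k$ to $j'_k$ over the set formed by the $k$-th rungs of the three ladders, and let $\lambda_k$ be the gain. Now apply Lemma \ref{lem:ladder} to each ladder. The entries of $D$ are the three numbers $g$, and those of $D'$ are the $\lambda_k$.
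\end{proof}

We call this graph the \emph{transfer} from $(X,J)$ to $(X',J')$.

\begin{lemma}\label{lem:33}
There exists a linker of type $(3,3)$.
\end{lemma}

\begin{proof}
Take $H_0(X^0,J^0)$ on new triples $X^0,J^0$, and attach a transfer from $(X^0,J^0)$ to $(X,J)$. The system $\delta_{X^0J^0}\,\mu|_{J^0}=0$ becomes $\delta_{XJ}(D')^{-1}\mu|_{J^0}=0$, which gives (E1). For (E2), realize $D^{-1}s_{XJ}(D')^{-1}$ by a motion of $H_0(X^0,J^0)$, using Lemma \ref{lem:base}, and extend over the transfer.
\end{proof}

\section{Arithmetic in generic frameworks}\label{sec:arith}

The coefficients of a linker occur in at most three equations. In this section we obtain coefficients that can be used any number of times, and then compute with them.

Let $m\geq 6$. The \emph{hub} is a complete graph on a set $Z$ of $d-1$ vertices together with further vertices $j_\infty,j_0,j_1,\dots,j_m$. Given a generic real $p$, let $\Pi$ be the two-dimensional space of affine functions vanishing on $p(Z)$. Choose its basis $\pi,\pi'$ so that
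\[
\pi(j_\infty)=0,\qquad \pi'(j_0)=0,\qquad \pi(j_1)=\pi'(j_1)=1,
\]
and put $t_i=\pi'(j_i)/\pi(j_i)$ for $0\leq i\leq m$. Then $t_0=0$ and $t_1=1$. For $i\geq 2$ the number $t_i$ is a non-constant rational function of $p(j_i)$ which takes all real values. It follows that $t=(t_2,\dots,t_m)$ is algebraically independent over $\Q$, and that a suitable generic $p$ places $t$ in any given non-empty open set.

The \emph{readings} of a vertex $x$ outside the hub are
\[
r_i=\frac{\delta_{xj_i}}{\pi(j_i)}\quad(0\leq i\leq m),\qquad r_\infty=\frac{\delta_{xj_\infty}}{\pi'(j_\infty)}.
\]
The readings of a velocity field are defined in the same way from its strains.

Consider a homogeneous linear equation in the readings with coefficients in $\Z[t]$. We call it \emph{constructible} if there is a graph, containing the hub and with the hub and $x$ as its terminals, which satisfies (E1) for this equation and satisfies (E2) for all velocity fields that vanish on the hub. We shall attach many such graphs to the same hub, always keeping the hub at rest. For instance, $r_a=0$ is constructible by adding the edge $xj_a$.

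\begin{lemma}\label{lem:three}
For distinct $i,k\in\{0,\dots,m\}$ the equation $r_i-r_k=(t_i-t_k)r_\infty$ is constructible.
\end{lemma}

\begin{proof}
Let $S=\{j_i,j_k,j_\infty\}$. If $\delta_{xj}=a\pi(j)+b\pi'(j)$ on $S$, then $r_i=a+bt_i$, $r_k=a+bt_k$ and $r_\infty=b$. So the equation says exactly that $(\delta_{xj})_{j\in S}$ lies in the span $\Pi_S$ of $\pi|_S$ and $\pi'|_S$.

Add new vertices $y,y'$, each joined to all of $Z$, and attach an $(S,\{x,y,y'\})$-linker. It enforces
\[
\delta_{xj}=\gamma\delta_{yj}+\gamma'\delta_{y'j}\qquad(j\in S),
\]
with $\gamma,\gamma'\neq 0$. By Lemma \ref{lem:rel} with $A=B=Z\cup S$, the changes $\delta_{yb}$, $b\in Z\cup S$, are the values of an affine function. They vanish on $Z$, so $(\delta_{yj})_{j\in S}\in\Pi_S$. The same holds for $y'$, and (E1) follows.

Now keep the hub at rest. The edges at $y$ allow $\dot p(y)$ to be any vector normal to the hyperplane through $p(Z+y)$. The strains $s_{yj}=\ip{p(y)-p(j)}{\dot p(y)}$ are then the values of an arbitrary member of $\Pi$ that vanishes at $y$. The members vanishing at $y$ and those vanishing at $y'$ together span $\Pi$. Hence for any $(s_{xj})_{j\in S}\in\Pi_S$ we can choose $\dot p(y)$ and $\dot p(y')$ so that the equations of the linker hold. This proves (E2).
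\end{proof}

\begin{lemma}\label{lem:elim}
Let $U$ be a set of at most four indices, let $a,b\in U$ be distinct, and let $\lambda\in\Z[t]$. Suppose that some constructible equations involve only the readings indexed by $U$, and that their common solution space projects onto the line $r_b=\lambda r_a$ in the $(r_a,r_b)$-plane. Then $r_b=\lambda r_a$ is constructible.
\end{lemma}

\begin{proof}
Attach the graphs for the given equations to the hub and a new vertex $w$. Couple $w$ to $x$ over $\{j_a,j_b\}$, with gain $g$. The readings $r_a,r_b$ of $x$ are $g$ times those of $w$, so (E1) holds. For (E2), divide the two readings of $x$ by $g$ and lift them to a solution in $\R^U$. By (F2) this solution is the list of readings of some velocity at $w$. The field now extends over all the attached graphs.
\end{proof}

\begin{lemma}\label{lem:formula}
For every $h\in\Z[t]$ and all distinct indices $a,b$, the equation $r_b=hr_a$ is constructible. For fixed $d$, the graph can be built in polynomial time from a formula for $h$.
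\end{lemma}

\begin{proof}
Write $[a,b;\lambda]$ for the equation $r_b=\lambda r_a$. Each deduction below is an application of Lemma \ref{lem:elim}. To begin with, if $a,b,c$ are distinct, then
\begin{equation}\label{eq:compose}
[a,b;\lambda]\ \hbox{ and }\ [b,c;\lambda']\quad\hbox{give}\quad[a,c;\lambda\lambda'].
\end{equation}

Lemma \ref{lem:three} together with $r_\infty=0$ gives $[i,k;1]$ for distinct finite $i,k$. The equations $r_i-r_0=t_ir_\infty$ and $r_0=0$ give $[\infty,i;t_i]$ for $i\geq 1$. In particular we have $[\infty,1;1]$, which is the same equation as $[1,\infty;1]$. By (\ref{eq:compose}) we obtain $[a,b;1]$ for all distinct $a,b$. Consequently, if $[a,b;\lambda]$ is constructible for one ordered pair of indices, then at most three uses of (\ref{eq:compose}) make it constructible for any other. Call such a $\lambda$ \emph{available}.

We have seen that $1,t_2,\dots,t_m$ are available. The equations $r_1-r_0=r_\infty$ and $r_1=0$ give $[0,\infty;-1]$, so $-1$ is available. Products of available elements are available by (\ref{eq:compose}). So are sums, because
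\[
r_0=\lambda r_2,\qquad r_\infty=\lambda'r_2,\qquad r_1-r_0=r_\infty
\]
give $[2,1;\lambda+\lambda']$. Each operation in the formula uses the graphs for its two arguments once, and adds a number of vertices bounded in terms of $d$.
\end{proof}

Fix $h\in\Z[t]$, and let $\theta\in\R$ be its value at the point $t$ determined by $p$. Let $\cL$ be the space of all matrices
\begin{equation}\label{eq:Lambda}
\Lambda(r_0,r_1,r_2,r_3)=
\begin{pmatrix}
r_0&r_3&-r_2\\
-r_3&r_0&r_1\\
r_2&-r_1&\theta r_0
\end{pmatrix}.
\end{equation}
The next theorem is all that we need from Sections \ref{sec:link} and \ref{sec:arith}.

\begin{theorem}\label{thm:net}
Let $X=(x_1,x_2,x_3)$ and $Y=(y_1,y_2,y_3)$ be disjoint triples. There is a graph $N$, containing the hub and with terminals $X\cup Y$, which enforces the condition $D\,\delta_{XY}D'\in\cL$. Here $D$ and $D'$ are invertible real diagonal matrices depending on $p$. The graph can be built in polynomial time from a formula for $h$.
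\end{theorem}

\begin{proof}
Add to the hub a vertex $o$ and a triple $X'=(x'_1,x'_2,x'_3)$, and let $J'=(j_4,j_5,j_6)$. Write the $(i,k)$ entry of (\ref{eq:Lambda}) as $\lambda_{ik}r_{\nu(i,k)}$, where $\lambda_{ik}\in\{1,-1,\theta\}$. Within each row the three indices $\nu(i,k)$ are distinct.

For $i=1,2,3$ attach a ladder from $(o,(j_{\nu(i,1)},j_{\nu(i,2)},j_{\nu(i,3)}))$ to $(x'_i,J')$. At its $k$-th rung attach the graph of Lemma \ref{lem:formula} for the equation $r_{3+k}=\lambda_{ik}r_{\nu(i,k)}$. Finally, attach a transfer from $(X,Y)$ to $(X',J')$.

Let $r_0,\dots,r_3$ be the readings of $o$. By Lemma \ref{lem:ladder}(i), the readings of $x'_i$ at $J'$ equal the $i$-th row of $\Lambda(r_0,\dots,r_3)$ times a non-zero factor that depends only on $p$ and $i$. Combining these factors, the denominators in the readings, and the diagonal matrices of the transfer, we obtain $D,D'$ with $D\,\delta_{XY}D'=\Lambda(r_0,\dots,r_3)$. This is (E1).

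Conversely, take a velocity field on $X\cup Y$ with $Ds_{XY}D'=\Lambda(r_0,\dots,r_3)$. Keep the hub at rest. By (F2), choose a velocity at $o$ with readings $r_0,\dots,r_3$, and velocities on $X'$ which satisfy the equations of the transfer. The hypothesis of Lemma \ref{lem:ladder}(ii) then holds for each ladder. So the field extends over the transfer, the ladders, and the graphs at their rungs.
\end{proof}

\section{Globally linked pairs in dimension at least four}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. Choose $m\geq\max\{6,n+1\}$, regard $h$ as an element of $\Z[t_2,\dots,t_m]$, and let $N$ be given by Theorem \ref{thm:net}.

Take new sets $A_0$ and $B_0$ of $d$ vertices each, and put $A=A_0\cup X$ and $B=B_0\cup Y$. Let $C$ be obtained from $K_{A,B}$ by deleting the nine edges between $X$ and $Y$. We define
\[
G=N\cup C,\qquad u=x_1,\qquad v=y_1.
\]

We first describe the constraint imposed by $C$. Form the matrix $\Gamma(q)$ of (\ref{eq:gamma}) with $a_0\in A_0$ and $b_0\in B_0$, and let $\Gamma_0(q)$ be its block on $(A_0-a_0)\times(B_0-b_0)$. When $\Gamma_0(q)$ is invertible, let $\Sigma(q)$ be its Schur complement in $\Gamma(q)$. This is a $3\times3$ matrix indexed by $X\times Y$. By (\ref{eq:gamma}), the block $\Gamma_0(q)$ depends only on the squared edge lengths of $C$, and
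\begin{equation}\label{eq:schur}
\Sigma_{xy}(q)=\ell_{xy}(q)+\hbox{(a rational function of the squared edge lengths of $C$)}.
\end{equation}
In particular, $\delta_{XY}=\Sigma(q)-\Sigma(p)$ whenever $p$ and $q$ are equivalent on $C$ and $\Gamma_0(p)$ is invertible.

\begin{lemma}\label{lem:rankone}
The matrix $\Gamma_0(q)$ is invertible if and only if $q(A_0)$ and $q(B_0)$ span hyperplanes $\{\alpha=0\}$ and $\{\beta=0\}$ with $\ip{\nabla\alpha}{\nabla\beta}\neq0$. In this case
\[
\Sigma(q)=\frac{-2}{\ip{\nabla\alpha}{\nabla\beta}}\,\alpha_X\beta_Y^T,
\]
where $\alpha_X=(\alpha(q(x_i)))_{i=1}^3$ and $\beta_Y=(\beta(q(y_i)))_{i=1}^3$.
\end{lemma}

\begin{proof}
Invertibility requires $q(A_0)$ and $q(B_0)$ to be affinely independent. Then $\Gamma_0$ represents, up to a factor, the pairing between $(\nabla\alpha)^\perp$ and $(\nabla\beta)^\perp$. This pairing is non-degenerate exactly when $\nabla\beta\notin(\nabla\alpha)^\perp$.

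For $x\in X$ write $q(x)-q(a_0)=z+\tau\nabla\beta$, where $z\perp\nabla\alpha$ and $\tau=\alpha(q(x))/\ip{\nabla\alpha}{\nabla\beta}$. Subtract from row $x$ of $\Gamma$ the combination of the rows in $A_0-a_0$ that corresponds to $z$. The resulting row has entries $-2\tau\beta(q(b))$. They vanish for $b\in B_0$, so the remaining entries form row $x$ of $\Sigma$.
\end{proof}

Theorem \ref{thm:main} follows from the next two statements.

\begin{theorem}\label{thm:yes}
If $h$ is non-negative everywhere, then $\{u,v\}$ is globally linked in $G$ in $\R^d$.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be equivalent real realizations with $p$ generic. Since $h$ is a non-zero polynomial and $t$ is algebraically independent, we have $\theta>0$. By Theorem \ref{thm:net}, $D\,\delta_{XY}D'=\Lambda(r_0,\dots,r_3)$ for some real $r_0,\dots,r_3$. By Lemma \ref{lem:rankone}, the matrix $\delta_{XY}=\Sigma(q)-\Sigma(p)$ has rank at most two. Hence
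\[
0=\det\Lambda(r_0,\dots,r_3)=r_0\,(\theta r_0^2+r_1^2+r_2^2+\theta r_3^2).
\]
This forces $r_0=0$, and so $\delta_{uv}=0$.
\end{proof}

\begin{theorem}\label{thm:no}
Suppose that $\F=\C$, or that $\F=\R$ and $h$ takes a negative value. Then $\{u,v\}$ is not globally linked in $G$ in $\F^d$.
\end{theorem}

\begin{proof}
Fix a generic real realization $p$ of $N$, chosen so that $\theta<0$ if $\F=\R$. In both cases $-\theta=\rho^2$ for some non-zero $\rho\in\F$. From now on $D$, $D'$ and $\cL$ are fixed, and $\cL$ is taken over $\F$. Put $T=X\cup Y$.

\begin{claim}\label{cl:extend}
There is a neighbourhood $\cal U$ of $p|_T$ in $(\F^d)^T$ such that every $q\in{\cal U}$ with $D\,\delta_{XY}D'\in\cL$ extends to a realization of $N$ in $\F^d$ equivalent to $p$.
\end{claim}

\begin{proof}
The rigidity matrix of $N$ has constant rank near the generic point $p$. So the equivalent realizations near $p$ form a manifold $\cal M$, whose tangent space at $p$ consists of the infinitesimal motions.

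By (F2) the nine functions $\ell_{xy}$, $x\in X$, $y\in Y$, have independent differentials at $p|_T$. So the configurations of $T$ near $p|_T$ with $D\,\delta_{XY}D'\in\cL$ form a manifold $\cal T$. Its tangent space at $p|_T$ consists of the velocity fields with $Ds_{XY}D'\in\cL$.

By (E1), restriction to $T$ maps $\cal M$ into $\cal T$. By (E2), complexified if $\F=\C$, its differential at $p$ is surjective. Its image therefore contains a neighbourhood of $p|_T$ in $\cal T$.
\end{proof}

We next find pairs of rank one matrices whose difference lies in $\cL$. A matrix $W$ belongs to $\cL$ exactly when the quadratic form $z^TWz$ is a multiple of $Q(z)=z_1^2+z_2^2+\theta z_3^2$, and the multiplier is then $W_{11}$. In the coordinates
\[
\zeta_0=\rho z_3-z_2,\qquad\zeta_1=z_1,\qquad\zeta_2=\rho z_3+z_2
\]
we have $Q=\zeta_1^2-\zeta_0\zeta_2$. Let $c(\sigma,\tau)\in\F^3$ be the coefficient vector, with respect to $z$, of the linear form $\zeta_2-(\sigma+\tau)\zeta_1+\sigma\tau\zeta_0$. Geometrically it is a chord of the conic $Q=0$. Expanding the products shows that
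\begin{equation}\label{eq:chord}
\begin{split}
&W=c(\sigma_1,\sigma_3)\,c(\sigma_2,\sigma_4)^T-c(\sigma_1,\sigma_2)\,c(\sigma_3,\sigma_4)^T\\
&\hbox{satisfies}\quad z^TWz=(\sigma_1-\sigma_4)(\sigma_2-\sigma_3)\,Q(z).
\end{split}
\end{equation}
Note also that $(\gamma,\sigma,\tau)\mapsto\gamma\,c(\sigma,\tau)$ is a local diffeomorphism wherever $\gamma\neq0$ and $\sigma\neq\tau$.

Extend $p$ generically to $B_0$, with values in $\F^d$, and let $\{\beta=0\}$ be the hyperplane through $p(B_0)$. We may arrange that $D'\beta_Y$ is a non-zero multiple of $c(\sigma_3,\sigma_4)$ for some $\sigma_3\neq\sigma_4$, since this holds on a non-empty open set of positions of $B_0$. Fix $\sigma_1^0\in\F\setminus\{\sigma_3,\sigma_4\}$. We first place $A_0$ in a special position.

\begin{claim}\label{cl:special}
There is an extension $p^0$ of $p$ to $A_0$ such that $p^0(A)$ affinely spans $\F^d$, the $2d+6$ points of $p^0(A\cup B)$ are $2$-independent, $\Gamma_0(p^0)$ is invertible, and
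\[
D\,\Sigma(p^0)D'=\gamma^0\,c(\sigma_1^0,\sigma_3)\,c(\sigma_3,\sigma_4)^T\qquad\hbox{for some }\gamma^0\neq0.
\]
\end{claim}

\begin{proof}
Choose an affine function $\alpha$ with $D\alpha_X=c(\sigma_1^0,\sigma_3)$. We are free to add any affine function vanishing on $p(X)$. By genericity, no point of $p(B)$ lies in the plane of $p(X)$, and $\nabla\beta$ is not in the direction space of this plane. So we may assume that $\alpha$ has no zero on $p(B)$ and that $\ip{\nabla\alpha}{\nabla\beta}\neq0$.

The $d+6$ points of $p(X\cup B)$ are $2$-independent by (F4). The quadrics vanishing on them form a space of dimension $\binom{d+2}{2}-d-6\geq d$. No non-zero member of this space vanishes on the hyperplane $\{\alpha=0\}$. Indeed, it would equal $\alpha\alpha'$ with an affine function $\alpha'$ vanishing on $p(B)$, and $p(B)$ affinely spans $\F^d$.

We can therefore choose $d$ affinely independent points in this hyperplane, one at a time, so that $2$-independence is preserved. Let these be $p^0(A_0)$. As $\alpha_X\neq0$, the set $p^0(A)$ is affinely spanning. The remaining assertions follow from Lemma \ref{lem:rankone}.
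\end{proof}

Let $\cal D$ be the five-dimensional manifold of $3\times3$ matrices of rank one. For realizations $q$ of $C$ near $p^0$ define
\[
\Phi(q)=\big((\ell_e(q))_{e\in E(C)},\ \Sigma(q)\big)\in\F^{E(C)}\times{\cal D}.
\]
The target has dimension $(d+3)^2-9+5=(d+3)^2-4$. By (\ref{eq:schur}), the differential of $\Phi$ at $p^0$ has the same rank as $R(K_{A,B},p^0)$. By Lemma \ref{lem:BR} this rank is also $(d+3)^2-4$. Thus $\Phi$ maps every neighbourhood of $p^0$ onto a neighbourhood of $\Phi(p^0)$.

Now move the points $p^0(A_0)$ slightly, keeping all other vertices fixed, and denote the resulting realization of $G$ by $p$. By Lemma \ref{lem:rankone},
\[
D\,\Sigma(p)D'=\gamma\,c(\sigma_1,\sigma_2)\,c(\sigma_3,\sigma_4)^T,
\]
where $(\gamma,\sigma_1,\sigma_2)\to(\gamma^0,\sigma_1^0,\sigma_3)$ as $p\to p^0$. The equality $\sigma_2=\sigma_3$ would confine the vector $\alpha_X$ of Lemma \ref{lem:rankone} to a fixed two-dimensional subspace of $\F^3$. This is a non-trivial polynomial condition on $p(A_0)$. Hence there are generic realizations $p$ of $G$, arbitrarily close to $p^0$, with $\gamma\neq 0$, $\sigma_2\neq\sigma_3$ and $\sigma_1\neq\sigma_4$.

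For such a $p$ define $\Sigma'\in{\cal D}$ by
\[
D\,\Sigma'D'=\gamma\,c(\sigma_1,\sigma_3)\,c(\sigma_2,\sigma_4)^T.
\]
Then $\Sigma'\to\Sigma(p^0)$ as $p\to p^0$. So if $p$ is close enough to $p^0$, there is a realization $q$ of $C$ which is equivalent to $p$ and has $\Sigma(q)=\Sigma'$ and $q|_T\in{\cal U}$.

We have $\delta_{XY}=\Sigma'-\Sigma(p)$. By (\ref{eq:chord}), the matrix $D\,\delta_{XY}D'$ lies in $\cL$, and its top left entry is $\gamma(\sigma_1-\sigma_4)(\sigma_2-\sigma_3)\neq0$. By Claim \ref{cl:extend}, $q$ extends to a realization of $G$ equivalent to the generic realization $p$. Since $\delta_{uv}\neq0$, the theorem is proved.
\end{proof}

\section{A criterion valid in all dimensions}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For $a,b\in(\C^d)^V$ let $s_{xy}(a,b)=\ip{a(x)-a(y)}{b(x)-b(y)}$, and let $\cal Z$ be the variety defined by $s_e(a,b)=0$, $e\in E$. For $\tau\in\C^*$ we have
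\[
\ell_{xy}(a+\tau b)-\ell_{xy}(a-\tau b)=4\tau\,s_{xy}(a,b).
\]
So the linear isomorphism $(a,b)\mapsto(a+\tau b,a-\tau b)$ identifies $\cal Z$ with the variety of equivalent pairs of realizations.

Call $\tau$ \emph{good} if $\cal Z$ has a real point $(a,b)$ such that $s_{uv}(a,b)\neq0$ and $a+\tau b$ is generic. Then $1$ is good exactly when $\{u,v\}$ is not globally linked in $\R^d$. For real $a,b$ the imaginary part of $\ell_{xy}(a+\sqrt{-1}\,b)$ is $2s_{xy}(a,b)$. So $\sqrt{-1}$ is good exactly when the condition in the theorem fails. It therefore suffices to show that if one $\tau$ is good, then every $\tau'\in\C^*$ is good.

Let $(a,b)$ witness that $\tau$ is good. Let $M$ be the Zariski closure of the image of the map $\ell_G=(\ell_e)_{e\in E}$ on $(\C^d)^V$. By generic smoothness, $M$ has a smooth dense Zariski open subset, defined over $\Q$, over which $\ell_G$ is a submersion. This subset contains $\ell_G(a+\tau b)$, because $a+\tau b$ is generic. It follows that $(a,b)$ is a smooth point of $\cal Z$, and that the map $\varphi_\tau(a',b')=a'+\tau b'$ is a submersion on $\cal Z$ at this point. Thus $\varphi_\tau$ is dominant on the irreducible component ${\cal Z}_1$ through $(a,b)$.

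The group $\C^*$ acts on $\cal Z$ by scaling the second coordinate. Being connected, it preserves ${\cal Z}_1$. Hence $\varphi_{\tau'}$ is dominant on ${\cal Z}_1$ too.

Since $\cal Z$ is defined over $\R$ and $(a,b)$ is a smooth real point, the nearby real points form a real manifold $\cal B$, every non-empty open subset of which is Zariski dense in ${\cal Z}_1$. We may assume that $s_{uv}\neq0$ on $\cal B$. For each non-zero polynomial $F$ with rational coefficients, the zero set of $F\circ\varphi_{\tau'}$ is nowhere dense in $\cal B$. By Baire's theorem some point of $\cal B$ avoids all these sets. Its image under $\varphi_{\tau'}$ is generic, so $\tau'$ is good.
\end{proof}

\section{Concluding remarks}\label{sec:con}

\subsection{Complexity}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main} with $h=1$ gives a pair which satisfies (a) but not (b).

It is $\exists\R$-complete to decide whether a system $f_1>0,\dots,f_k>0$ of strict integer polynomial inequalities has a real solution, see \cite{Mat,SS}. Thus deciding that it has none is $\forall\R$-complete. We may assume $k\geq2$. With new variables $y_1,\dots,y_k$ put
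\[
h=\sum_{i=1}^k(y_i^2f_i-1)^2-1.
\]
This polynomial has a formula of polynomial size, and it is non-zero since it equals $k-1$ when $y=0$. If $h<0$ at some point, then $y_i^2f_i>0$ there for all $i$, so the system is solvable. Conversely, at a solution we can take $y_i=f_i^{-1/2}$ and obtain $h=-1$. By Theorem \ref{thm:main}(ii), the pair $\{u,v\}$ constructed from $h$ is globally linked in $\R^d$ if and only if the system has no solution.
\end{proof}

Consequently, for $d\geq4$ there is no polynomially checkable certificate for global linkedness in $\R^d$ unless $\mathrm{NP}=\mathrm{coNP}$. There is also no randomized polynomial time test, such as the one for global rigidity in \cite{GHT}, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Our reduction says nothing about the complexity of global linkedness in $\C^d$.

\subsection{Dimension three}

Theorem \ref{thm:bip} includes $d=3$, but Theorem \ref{thm:main} does not. We needed $d\geq4$ in order to prescribe four strains at one vertex, and in the counts of quadrics in Lemma \ref{lem:base} and Claim \ref{cl:special}. Lemma \ref{lem:rel} remains valid in $\R^3$. However, $K_{4,5}$ has only one degree of freedom there, and this is too few for our construction of linkers.

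\begin{question}
Is every pair that is globally linked in a graph in $\R^3$ also globally linked in $\C^3$? Can global linkedness in $\R^3$ be tested in randomized polynomial time?
\end{question}

\end{document}
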